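\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}

\title[A simple proof of decoupling for Dirichlet sequences]{A simple proof of decoupling for short generalized Dirichlet sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $\ell^2L^p$ decoupling theorem of Fu, Guth and Maldague for short generalized Dirichlet sequences, in the full range $2\le p\le 6$. The $L^6$ estimate comes from one exact orthogonality relation, iterated with the Cauchy--Schwarz inequality. No wave packets, Kakeya-type estimates, rescaling or earlier decoupling theorems are used.
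\end{abstract}

\maketitle

\section{Introduction}

This paper is about decoupling for functions on $\R$ whose frequencies lie close to a convex sequence. The model for such results is the theorem of Bourgain and Demeter \cite{BD}. If the $M^{-2}$-neighborhood of the parabola $\{(t,t^2):0\le t\le1\}$ is cut into $M$ caps of equal width, and $f_j$ has Fourier support in the $j$-th cap, then
\[
\Big\|\sum_j f_j\Big\|_{L^p(\R^2)}\le C_\e M^\e\Big(\sum_j\|f_j\|_{L^p(\R^2)}^2\Big)^{1/2},\qquad 2\le p\le 6 .
\]
Fu, Guth and Maldague \cite{FGM} found a one-dimensional counterpart. The parabola is replaced by a sequence of the following kind, the main example being the reflection of $\{\log n\}_{n=N+1}^{N+N^{1/2}}$.

\begin{definition}[\cite{FGM}]\label{defn}
Let $N\ge2$ and $0<\theta\le1$. A real sequence $\{a_n\}_{1\le n\le N^{1/2}}$ is a \emph{short generalized Dirichlet sequence} with parameters $N,\theta$ if its differences $v_n=a_{n+1}-a_n$ satisfy
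\[
\frac1{4N}\le v_1\le\frac4N,\qquad \frac{\theta}{4N^2}\le v_{n+1}-v_n\le\frac{4\theta}{N^2}.
\]
\end{definition}

Fix such a sequence and an integer $1\le L\le N^{1/2}$. For $1\le j\le\lceil N^{1/2}/L\rceil$, let
\[
I_j=\bigcup_{(j-1)L<n\le \min(jL,N^{1/2})}\Big[a_n-\frac{\theta L^2}{N^2},\ a_n+\frac{\theta L^2}{N^2}\Big].
\]
These sets play the role of the caps, and they form what \cite{FGM} calls the canonical partition. We prove the following theorem.

\begin{theorem}\label{main}
Let $2\le p\le6$ and $\e>0$. If $f_j\in L^p(\R)$ and $\supp\widehat{f_j}\subset I_j$ for every $j$, then
\begin{equation}\label{maineq}
\Big\|\sum_jf_j\Big\|_{L^p(\R)}\le C_\e\Big(\frac{N^{1/2}}L\Big)^{\e}\Big(\sum_j\|f_j\|_{L^p(\R)}^2\Big)^{1/2},
\end{equation}
where $C_\e$ depends only on $\e$.
\end{theorem}

The case $\theta=1$ gives the main theorem of \cite{FGM}, which is Theorem 1.2 there (we use the numbering of the arXiv version). For general $\theta$ we obtain \cite[Theorem 4.1]{FGM} without its factor $\log^C(\theta^{-1}+1)$. An example in \cite[Section 1]{FGM} shows that the range of $p$ cannot be extended past $6$.

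The only earlier proof that we know of is the original one, which takes up Sections 2--6 of \cite{FGM} and adapts the high-low method of Guth, Maldague and Wang \cite{GMW}. It constructs wave packets and weights on thickened arithmetic progressions, and proves bilinear Kakeya-type and restriction-type estimates for them. It then combines these with pruning, pigeonholing and rescaling. The proof below needs none of these steps, and it never localizes in physical space. It has two ingredients.

The first is arithmetic. A linear relation among six frequencies on the parabola is a pair of equations, while on $\R$ it is a single equation. However, $cN^{1/2}$ consecutive terms $a_n$ differ from an arithmetic progression by only a small fraction of its step. The single equation therefore splits into two, an exact one for the indices and an approximate one for the deviations from the progression. This yields an exact orthogonality relation (Lemma \ref{orth}), and it is all that the $L^6$ estimate needs to know about the sequence.

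The second is an iteration for the integrals $\int|f_U|^2|f_V|^4$, where $f_U$ and $f_V$ are sums of $f_j$ over separated intervals. One splits $U$ by orthogonality, and then exchanges the roles of the two factors by the Cauchy--Schwarz inequality. This idea is not ours. It is the core of Li's proof of decoupling for the parabola \cite{Li}, which comes from Wooley's efficient congruencing \cite{Wooley} and is the work closest to this paper. See also \cite{GLYZ}, and Tao's notes \cite{Tao}, where the orthogonality is likewise read off from Fourier supports. Those proofs work with linear and bilinear decoupling constants, related by parabolic rescaling. Here we fix the functions once and compare all their dyadic partial sums with a single number. The iteration then becomes a short induction (Lemma \ref{broad}), and nothing has to be rescaled. We pass from bilinear to linear estimates by the broad-narrow inequality of Bourgain and Guth \cite{BG}.

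The splitting of $a_n$ into a linear part and a small convex part also underlies a transference method of Maynard, recorded in the appendix of \cite{FGM}. There it is used to deduce exponential sum estimates from decoupling in the plane. Such a route has to import a planar theorem, for instance that of \cite{BD}, the recent one of Cushman, Demeter and Wu \cite{CDW}, whose interlacing proof is also free of wave packets and rescaling, or the sharper one of Du \cite{Du}. We import none of them. Beyond elementary Fourier analysis we quote only M.~Riesz's theorem and the Riesz--Thorin theorem, and only to pass from $p=6$ to $p<6$. The longer argument of \cite{FGM} also yields a refined decoupling inequality, which is used there for small caps. We do not reprove those two results.

In Section \ref{orthsec} we prove the orthogonality estimate. Section \ref{decsec} states the $L^6$ inequality (Proposition \ref{L6}) and deduces Theorem \ref{main} from it. Section \ref{proofsec} proves that proposition.

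\vspace{5mm}
\noindent
{\bf Notation.} We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and $X\lesssim_\e Y$ if $C$ may depend on $\e$. Integrals and norms are taken over $\R$. We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, and Fourier supports are understood in the sense of distributions. For intervals of integers $U$ and $V$, we write $|U|$ for the number of elements of $U$, and $\gap(U,V)$ for the number of integers strictly between $U$ and $V$, which is zero if they meet. Finally, $f_U=\sum_{j\in U}f_j$.

\section{A bilinear orthogonality estimate}\label{orthsec}

\subsection{General set-up}\label{setup}
Let $\kappa>0$, let $L\ge1$ be an integer, let $M\ge1$ be a power of two, and put $\delta=\kappa L^2$. Consider a sequence $\{a_n\}_{n\ge1}$ whose differences $v_n=a_{n+1}-a_n$ satisfy
\begin{equation}\label{hyp}
\kappa/4\le v_{n+1}-v_n\le4\kappa,\qquad v_n\ge100\,\delta M^2 .
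\end{equation}
The first condition is convexity and the second expresses shortness. The $j$-th \emph{block} is the set of indices $(j-1)L<n\le jL$. For $1\le j\le M$, let $\tilde I_j$ be the closed $10\delta$-neighborhood of the terms $a_n$ with $n$ in the $j$-th block. The sets $\tilde I_j$ are pairwise disjoint by \eqref{hyp}.

Given a base index $r$, define $b_n$ by
\begin{equation}\label{split}
a_n=a_r+(n-r)v_r+b_n .
\end{equation}
Then $b_r=0$ and $b_{i+1}-b_i=v_i-v_r$. This difference has the sign of $i-r$, and its absolute value lies between $\kappa|i-r|/4$ and $4\kappa|i-r|$. In particular,
\begin{equation}\label{bbound}
0\le b_n\le4\kappa(n-r)^2 .
\end{equation}

\subsection{Transversality and orthogonality}
The next lemma says that $f_U$ splits into almost orthogonal pieces in $L^2(|f_V|^4dx)$. The farther $U$ is from $V$, the shorter the pieces may be.

\begin{lemma}[Orthogonality]\label{orth}
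Let $f_j\in L^6$ with $\supp\widehat{f_j}\subset\tilde I_j$ for $1\le j\le M$. Let $U,V\subset\{1,\dots,M\}$ be intervals, and let $U$ be partitioned into intervals $U'$ of a common length $\ell$. If $\ell\cdot\gap(U,V)\ge300|V|^2$, then
\[
\int|f_U|^2|f_V|^4\le3\sum_{U'}\int|f_{U'}|^2|f_V|^4 .
\]
\end{lemma}

\begin{proof}
It is enough to show that $\int f_{U'}\overline{f_{U''}}|f_V|^4=0$ when the pieces $U',U''$ are neither equal nor adjacent. The lemma then follows by expanding $|f_U|^2$ and using $2|f_{U'}f_{U''}|\le|f_{U'}|^2+|f_{U''}|^2$.

Suppose that such an integral is nonzero. After conjugating, we may assume that $U'$ lies to the right of $U''$. The origin belongs to the Fourier support of the integrable function $f_{U'}\overline{f_{U''}}f_V^2\overline{f_V}^{\,2}$, and hence to the sum of the compact Fourier supports of its six factors. So there are $n$ in a block of $U'$, $m$ in a block of $U''$, and $n_1,\dots,n_4$ in blocks of $V$, such that
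\[
|a_n-a_m+a_{n_1}+a_{n_2}-a_{n_3}-a_{n_4}|\le60\delta .
\]
Insert \eqref{split} with $r=n_1$. Since $0\le b_{n_i}\le4\delta|V|^2$ by \eqref{bbound}, the integer $h=n-m+n_1+n_2-n_3-n_4$ satisfies
\begin{equation}\label{relation}
|hv_r+b_n-b_m|\le68\,\delta|V|^2 .
\end{equation}
Also $0\le b_n,b_m\le4\delta M^2$. Thus $|h|v_r\le72\delta M^2<v_r$, which forces $h=0$.

Now $b_n-b_m=\sum_{m\le i<n}(v_i-v_r)$. This sum has at least $\ell L$ terms, because a whole piece lies between $U''$ and $U'$. Every index $i$ in it lies in a block of $U$. So the terms all have the same sign, and each has absolute value at least $\kappa L\gap(U,V)/4$. Therefore
\[
|b_n-b_m|\ge\tfrac14\,\delta\,\ell\cdot\gap(U,V)\ge75\,\delta|V|^2,
\]
which contradicts \eqref{relation}.
\end{proof}

\section{Decoupling for the canonical partition}\label{decsec}

Theorem \ref{main} is a consequence of the following estimate at the critical exponent, whose proof is given in Section \ref{proofsec}.

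\begin{proposition}\label{L6}
In the set-up of Section \ref{setup}, let $f_j\in L^6$ with $\supp\widehat{f_j}\subset\tilde I_j$ for $1\le j\le M$. Then for every $\e>0$,
\[
\int\Big|\sum_{j=1}^Mf_j\Big|^6\lesssim_\e M^\e\Big(\sum_{j=1}^M\|f_j\|_6^2\Big)^3 .
\]
\end{proposition}

To reach $p<6$ we use two classical facts.
\begin{itemize}
\item \emph{M.~Riesz's theorem} \cite[Section 5.1]{Grafakos}. The indicator function of any interval is a Fourier multiplier on $L^6(\R)$ with norm $\lesssim1$.
\item \emph{The Riesz--Thorin theorem for mixed norms} \cite{BP}. If a linear operator $T$ satisfies $\|T(g_1,\dots,g_M)\|_p\le B(\sum_j\|g_j\|_p^2)^{1/2}$ for all $g_j\in L^p$ when $p=2$ and when $p=6$, then it does so for every $2\le p\le6$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{L6}]
If $N^{1/2}/L<20$, there are at most $20$ summands, and the triangle inequality gives \eqref{maineq}. Otherwise let $\kappa=\theta/N^2$ and $\delta=\kappa L^2$, and let $M$ be the power of two with
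\[
\frac{N^{1/2}}{40L}<M\le\frac{N^{1/2}}{20L}.
\]
Continue the sequence indefinitely with second differences $\kappa$. Then \eqref{hyp} holds, since $100\delta M^2\le1/(4N)\le v_n$. After adding zero functions, $\sum_jf_j$ consists of $40$ sums of $M$ consecutive terms. The conditions \eqref{hyp} survive a shift of the index, so it suffices to bound $\sum_{j=1}^Mf_j$.

Fix a smooth function $0\le\phi\le1$ that equals $1$ on $[-5,5]$ and vanishes outside $[-6,6]$. For $1\le j\le M$, let $r$ be the first index of the $j$-th block and define
\[
\mu_j(\xi)=\sum_{i=0}^{L-1}\phi\Big(\frac{\xi-a_r-iv_r}{\delta}\Big),\qquad \widehat{T_jg}=\mu_j\widehat g .
\]
The summands have disjoint supports, so $0\le\mu_j\le1$. By \eqref{bbound} we have $0\le b_n<4\delta$ on the $j$-th block. Hence $\mu_j$ equals $1$ on a neighborhood of $I_j$ and is supported in $\tilde I_j$. In particular $T_jf_j=f_j$.

If the sum defining $\mu_j$ is extended to all $i\in\Z$, it becomes a $v_r$-periodic function. The absolute values of its Fourier coefficients add up to
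\[
\frac\delta{v_r}\sum_{q\in\Z}\Big|\widehat\phi\Big(\frac{q\delta}{v_r}\Big)\Big|\lesssim1,
\]
because $\delta\le v_r$. As a multiplier it therefore acts by a combination of translations with total weight $\lesssim1$. Since $\mu_j$ is this periodic function times the indicator of an interval, M.~Riesz's theorem gives $\|T_jg\|_6\lesssim\|g\|_6$.

Now consider, for arbitrary $g_j\in L^p$, the inequality
\[
\Big\|\sum_{j=1}^MT_jg_j\Big\|_p\lesssim_\e M^\e\Big(\sum_{j=1}^M\|g_j\|_p^2\Big)^{1/2}.
\]
It holds for $p=2$ by Plancherel's theorem, as the $\tilde I_j$ are disjoint. It holds for $p=6$ by Proposition \ref{L6} applied to the functions $T_jg_j$. By interpolation it holds for $2\le p\le6$, and taking $g_j=f_j$ proves \eqref{maineq}.
\end{proof}

\section{Proof of Proposition \ref{L6}}\label{proofsec}

Fix $\e>0$ and the functions $f_1,\dots,f_M$ for the whole section. A \emph{dyadic interval} is a subset of $\{1,\dots,M\}$ of the form $\{i2^q+1,\dots,(i+1)2^q\}$ with integers $i,q\ge0$. Put $w(Q)=\sum_{j\in Q}\|f_j\|_6^2$. The triangle and Cauchy--Schwarz inequalities give
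\begin{equation}\label{trivial}
\int|f_Q|^6\le|Q|^3w(Q)^3 .
\end{equation}
So there is a least number $A\in[0,\infty)$ such that
\begin{equation}\label{defA}
\int|f_Q|^6\le A|Q|^\e w(Q)^3\qquad\text{for every dyadic interval }Q .
\end{equation}
Since $\{1,\dots,M\}$ is itself dyadic, it suffices to show that $A\lesssim_\e1$.

\subsection{Broad-narrow decomposition}

\begin{lemma}\label{BN}
Let $Q$ be partitioned into $K$ intervals of equal length. Call two of them, $U$ and $V$, separated if $\gap(U,V)\ge600|V|$. Then pointwise
\[
|f_Q|^6\lesssim\sum_V|f_V|^6+K^6\sum_{U,V\text{ separated}}|f_U|^2|f_V|^4 ,
\]
where the second sum is over ordered pairs.
\end{lemma}

\begin{proof}
At a given point, choose $V$ with $|f_V|$ largest. At most $1201$ of the intervals are not separated from $V$. Hence $|f_Q|\le1201|f_V|+K\max_U|f_U|$, where $U$ runs over the intervals separated from $V$, and the maximum is zero if there are none. Take sixth powers and use $|f_U|^6\le|f_U|^2|f_V|^4$.
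\end{proof}

\subsection{Broad part}
For separated intervals, the bound given by H\"older's inequality can be improved repeatedly. Each step gains the same factor, while the constant stays fixed.

\begin{lemma}\label{broad}
Let $s$ be a power of two, and let $U,V$ be dyadic intervals with $|V|\le|U|\le s$ and $\gap(U,V)\ge300s$. Put $t=|V|/s$. Then for every integer $k\ge0$ with $t^{2^k}s\ge1$,
\[
\int|f_U|^2|f_V|^4\le9\,t^{k\e/2}As^\e\,w(U)w(V)^2 .
\]
\end{lemma}

\begin{proof}
We induct on $k$. The case $k=0$ follows from H\"older's inequality and \eqref{defA}.

Let $k\ge1$. Then $t^2s=|V|^2/s$ is a power of two between $1$ and $|V|$. Partition $U$ into dyadic intervals $U'$ of this length. Lemma \ref{orth} and the Cauchy--Schwarz inequality give
\[
\int|f_U|^2|f_V|^4\le3\sum_{U'}\int|f_{U'}|^2|f_V|^4
\le3\sum_{U'}\Big(\int|f_V|^2|f_{U'}|^4\Big)^{1/2}\Big(\int|f_V|^6\Big)^{1/2}.
\]
Each pair $(V,U')$ satisfies the hypotheses of the lemma with the same $s$, with $t^2$ in place of $t$, and with $k-1$ in place of $k$. By the induction hypothesis and \eqref{defA}, the right-hand side is at most
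\[
3\sum_{U'}\Big(9\,t^{(k-1)\e}As^\e\,w(V)w(U')^2\Big)^{1/2}\Big(A(ts)^\e\,w(V)^3\Big)^{1/2}.
\]
Since $\sum_{U'}w(U')=w(U)$, this equals $9\,t^{k\e/2}As^\e\,w(U)w(V)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{L6}}
Let $K\ge2$ be a power of two and $k\ge0$ an integer, both to be chosen, and put $R=2^{2^k}K$. Suppose that $Q$ is a dyadic interval with $|Q|\ge R$. Partition it into $K$ dyadic intervals of equal length, and integrate the inequality of Lemma \ref{BN}.

We bound the first sum by \eqref{defA}. For the second we use Lemma \ref{broad} with $s=2|Q|/K\le|Q|$ and $t=1/2$. It applies because $600|V|=300s$ and $t^{2^k}s=2|Q|/R\ge1$. Both $\sum_Vw(V)^3$ and $\sum_{U,V}w(U)w(V)^2$ are at most $w(Q)^3$, so
\[
\int|f_Q|^6\le C\big(K^{-\e}+K^62^{-k\e/2}\big)A|Q|^\e w(Q)^3
\]
with an absolute constant $C$. Choose first $K$ and then $k$, depending only on $\e$, so that $C(K^{-\e}+K^62^{-k\e/2})\le1/2$.

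Thus \eqref{defA} holds with $A/2$ in place of $A$ whenever $|Q|\ge R$. By \eqref{trivial}, it holds with $R^3$ in place of $A$ whenever $|Q|<R$. The minimality of $A$ gives $A\le\max(A/2,R^3)$. As $A$ is finite, we conclude that $A\le R^3\lesssim_\e1$. This proves Proposition \ref{L6}, and with it Theorem \ref{main}. \qed

\end{document}
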